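\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Var}{\mathrm{Var}}

\title{\bfseries Approximating Maximum Multi-Coverage\\ Beyond the Poisson Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In maximum $\ell$-multi-coverage we choose $k$ of $m$ given sets, and each element earns the number of chosen sets containing it, capped at $\ell$. Barman, Fawzi, Ghoshal and G\"urp\i nar obtained the approximation ratio $1-\kappa_\ell$, where $\kappa_\ell=\ell^\ell \ee^{-\ell}/\ell!$. No larger constant is valid for all instances.

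We improve this guarantee on every instance, by an amount governed by the density $c=k/m$. For $c\le 1/2$ we achieve the ratio $1-\sqrt{1-c}\,\kappa_\ell$ deterministically. For every $\ell$ and $c$, we show under the Unique Games Conjecture that the optimal ratio is within $2c/\ell$ of this expression. For $\ell=1$ a semidefinite algorithm matches our hardness result to first order: the optimal ratio is $1-\frac1\ee+\frac{3c}{2\ee}+o(c)$ as $c\to0$.

We also answer a question of Barman et al.\ with a deterministic combinatorial algorithm that reaches $1-\kappa_\ell$ after $O(k\log k)$ greedy swaps. With polynomially many swaps, its ratio equals the integrality gap of the linear relaxation for the given $k$.
\end{abstract}

\section{Introduction}

For maximum coverage, the greedy algorithm achieves the ratio $1-1/\ee$, and Feige~\cite{Fei} proved that improving this constant is NP-hard. Barman, Fawzi, Ghoshal and G\"urp\i nar~\cite{BFGG} extended this picture to objectives that reward an element for each of its first $\ell$ coverings.

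An instance of their \emph{$\ell$-multi-coverage problem} consists of sets $T_1,\dots,T_m\subseteq[n]$ and an integer $k$. Write $\Gamma_e=\{i:e\in T_i\}$ and $\varphi(j)=\min\{\ell,j\}$. The task is to maximize $C^{(\ell)}(S)=\sum_e\varphi(|S\cap\Gamma_e|)$ over $S\subseteq[m]$ of size $k$. With $x(\Gamma)=\sum_{i\in\Gamma}x_i$, the optimum $\OPT$ is at most the value of the linear program
\begin{equation}\label{eq:lp}
\LP=\max\Big\{\sum_{e}\varphi\big(x(\Gamma_e)\big)\ :\ x\in[0,1]^m,\ \sum_i x_i=k\Big\}.
\end{equation}
The problem is trivial if $k\le \ell$ or $k=m$, so we assume $\ell<k<m$.

The main theorem of~\cite{BFGG} rounds \eqref{eq:lp} to a solution of expected value at least $(1-\kappa_\ell)\OPT$, where
\[
\kappa_\ell=\frac{\ell^\ell \ee^{-\ell}}{\ell!}\le\frac1{\sqrt{2\pi\ell}}.
\]
The matching hardness results~\cite{BFGG,BFF} concern instances in which a vanishing fraction of the sets is chosen. In this paper we ask how the optimal ratio depends on the \emph{density} $c=k/m$. We also take up the question, posed in~\cite{BFGG}, of whether a combinatorial algorithm can achieve $1-\kappa_\ell$.

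\subsection{Our Results and Techniques}

Our main result shrinks the loss $\kappa_\ell$ by the factor $\sqrt{1-c}$.

\begin{theorem}\label{thm:alg}
There is a deterministic polynomial-time algorithm that, on an instance with $c=k/m\le1/2$, returns a size-$k$ set $S$ with
\[
C^{(\ell)}(S)\ \ge\ \big(1-\sqrt{1-c}\,\kappa_\ell\big)\,\LP .
\]
For $c>1/2$ it achieves the larger of the ratios $1-\sqrt{1-c}\,\kappa_\ell-\frac1{7\ell}$ and $1-\kappa_\ell/\sqrt2$.
\end{theorem}

For example, at $\ell=2$ and $c=1/2$ the guarantee rises from $0.729$ to $0.808$. To state the corresponding hardness result, let $b(t,p)=\frac1\ell\,\E\,\varphi(\Bin(t,p))$.

\begin{theorem}\label{thm:hard}
Assume the Unique Games Conjecture. Fix $\ell$, a rational $c\in(0,1)$ and $\varepsilon>0$, and let $D=\lfloor \ell/c\rfloor$. If $D>\ell$, it is NP-hard to approximate instances with $k=cm$ within $b(D+1,\ell/D)+\varepsilon$. For every value of $D$, no polynomial-time algorithm achieves the ratio
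\[
1-\sqrt{1-c}\,\kappa_\ell+\frac{2c}{\ell}
\]
on these instances, unless $\mathrm P=\mathrm{NP}$.
\end{theorem}

A proof of the conjecture has been announced~\cite{OAI}; we keep it as a hypothesis. The gain of Theorem~\ref{thm:alg} over $1-\kappa_\ell$ has order $c/\sqrt\ell$. The two theorems therefore determine the best possible gain up to a factor $1+O(\ell^{-1/2})$, uniformly in $c$.

For $\ell=1$ and small $c$, the gain in Theorem~\ref{thm:alg} is about $c/(2\ee)$, while the hardness bound $1-(1-1/D)^{D+1}$ leaves room for three times as much. The hardness bound is the truth.

\begin{theorem}\label{thm:sdp}
Let $\ell=1$. For every $\varepsilon>0$ and every sufficiently small fixed $c>0$, a randomized polynomial-time algorithm achieves expected ratio $1-\frac1\ee+(\frac32-\varepsilon)\frac c\ee$ on instances with $k=cm$. Hence, under the Unique Games Conjecture, the optimal ratio is $1-\frac1\ee+\frac{3c}{2\ee}+o(c)$.
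\end{theorem}

Our last result dispenses with linear programming.

\begin{theorem}\label{thm:swap}
There is a deterministic algorithm that starts from any size-$k$ set, makes at most $N$ swaps, each chosen greedily, and returns $S$ with
\[
C^{(\ell)}(S)\ge(1-\ee^{-N/k})\,b(k,\ell/k)\,\LP,\qquad\text{where}\quad b(k,\ell/k)\ge 1-\sqrt{1-\ell/k}\,\kappa_\ell .
\]
Taking $N=\lceil k\ln(6k)\rceil$ gives $C^{(\ell)}(S)\ge(1-\kappa_\ell)\LP$. Any $N>k\ln(\ell^2nk^k)$ gives $C^{(\ell)}(S)\ge b(k,\ell/k)\,\OPT$.
\end{theorem}

To compare these bounds with the integrality gap, suppose that $D=\ell m/k$ is an integer and take one element for each $D$-subset of $[m]$. Then $\LP=\ell n$, and under any size-$k$ solution a random element is covered a hypergeometric number of times. As $m\to\infty$ with $k$ fixed, $\OPT/\LP$ tends to $b(k,\ell/k)$, so Theorem~\ref{thm:swap} attains the gap exactly. With $c$ fixed it tends to $b(D,c)$. By Lemma~\ref{lem:bin}(a), $1-b(D,c)$ is the loss in Theorem~\ref{thm:alg} up to a factor $\exp(-\frac{c^2}{12\ell(1-c)})$.

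\paragraph{The Approximation Algorithms}
Following Filmus, Schwartz and Smal~\cite{FSS}, we average the LP solution with the uniform vector before rounding. Elements lying in many sets profit from the averaging, and elements lying in few sets profit from having a smaller variance than a Poisson variable. The difficulty is to find one averaging weight that serves all frequencies. We do so by writing the loss of an element as a tail integral of a Beta distribution and using log-concavity.

For Theorem~\ref{thm:sdp} we multiply the LP probabilities by correlated log-normal variables taken from a semidefinite relaxation. For Theorem~\ref{thm:swap} each swap maximizes the final value that would be expected if all later swaps were random.

\paragraph{Hardness Result}
Partition gadgets need many labels per selected set, which drives the density to zero. We use a dictatorship test instead, following Austrin and Mossel~\cite{AM}. It rests on a pairwise independent distribution on $D+1$ bits of bias $\ell/D$ that always produces at least $\ell$ ones. The extra bit accounts for the difference between $b(D,c)$ and $b(D+1,c)$.

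\subsection{Related Covering Problems and Algorithms}

Barman, Fawzi and Ferm\'e~\cite{BFF} generalized~\cite{BFGG} to concave rewards and proved NP-hardness of improving $1-\kappa_\ell$; see also~\cite{DMMS}. Fahrbach, Liaee and Zadimoghaddam~\cite{FLZ} obtain $1-\kappa_\ell-\varepsilon$ faster by solving the relaxation with a gradient method. The quantity $b(d,\ell/d)$ also arises in contention resolution for uniform matroids~\cite{KS}.

The closest work is~\cite{FSS}, which treats $\ell=1$ at density $c$. It determines the integrality gap, which equals $1-(1-c)^{1/c}$ for integer $1/c$, so Theorem~\ref{thm:alg} is new for $\ell\ge2$. It also shows that value-oracle algorithms for submodular maximization cannot beat this gap, whereas semidefinite programming beats it for coverage at $c=1/2$. Theorem~\ref{thm:sdp} gives such a separation at every small $c$. The only hardness for coverage recorded in~\cite{FSS} is inherited from Max $k$-Vertex-Cover~\cite{ASt}.

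Our swap algorithm belongs to the family of non-oblivious local search methods~\cite{FW}. Its time-dependent potential is inspired by the Poisson swap process of Ganz Rozenman, Kulik, Schwartz and Singh~\cite{GKSS}, which gives $1-1/\ee$ for submodular functions, and by Young's derivation of greedy algorithms from rounding schemes~\cite{You}. Chandan, Paccagnan and Marden~\cite{CPM} showed that, when each of several players picks one set, suitable utilities give every equilibrium the ratio $1-\kappa_\ell$. Theorem~\ref{thm:swap} handles distinct sets, bounds the number of steps and has a larger ratio.

\subsection{Applications}

Multi-coverage is the score of a committee of $k$ out of $m$ candidates when each voter counts up to $\ell$ approved members~\cite{BFF}. Theorem~\ref{thm:alg} improves the guarantee by a constant whenever a fixed fraction of the candidates is elected. The problem also describes the choice of a code under list decoding~\cite{BFGG}. There codewords may repeat, and Proposition~\ref{prop:greedy} shows that $k$ greedy steps achieve $b(k,\ell/k)$.

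\section{Approximation Algorithm for a Given Density}

The algorithm has a parameter $\alpha\in[0,1]$ and two steps.

\paragraph{Step 1. Solve and average:} Compute an optimal solution $x$ of \eqref{eq:lp} and set $z_i=(1-\alpha)x_i+\alpha c$. Note that $\sum_i z_i=k$.

\paragraph{Step 2. Round:} Let $F(z)$ be the expected value of $C^{(\ell)}$ when each $i$ is chosen independently with probability $z_i$. Dynamic programming evaluates $F$ exactly. Since $C^{(\ell)}$ is submodular, deterministic pipage rounding~\cite{AS,CCPV} finds a size-$k$ set $S$ with $C^{(\ell)}(S)\ge F(z)$.

\medskip
For integers $d\ge\ell$ and real $u\in[0,d]$, define
\[
L_d(u)=\E\big(\ell-\Bin(d,u/d)\big)^+,\qquad \mu_d=\alpha(cd-\ell).
\]

\begin{lemma}\label{lem:reduce}
We have $F(z)\ge\big(1-\frac1\ell\max_{\ell\le d\le m}L_d(\ell+\mu_d)\big)\LP$.
\end{lemma}
\begin{proof}
Fix an element with $d=|\Gamma_e|$ and $u=x(\Gamma_e)$. Suppose $d\ge\ell$. Among sums of $d$ independent Bernoulli variables with a given mean, the binomial minimizes the expectation of a concave function~\cite[Theorem 3]{Hoe}. So the element contributes at least
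\[
\psi(u)=\E\,\varphi\big(\Bin(d,\alpha c+(1-\alpha)u/d)\big).
\]
The function $\psi$ is nonnegative, nondecreasing and concave, because its first two derivatives are nonnegative multiples of expected first and second differences of $\varphi$. Hence $\psi(u)\ge\varphi(u)\psi(\ell)/\ell$, and $\psi(\ell)=\ell-L_d(\ell+\mu_d)$.

If $d<\ell$, the contribution is $\alpha cd+(1-\alpha)u\ge(1-\alpha(1-c))u$. This suffices because $L_\ell(\ell+\mu_\ell)=\ell\alpha(1-c)$.
\end{proof}

\subsection{Preliminaries and Properties of the Binomial Loss}

The function $L_d$ is nonincreasing and $1$-Lipschitz. For $d>\ell$ put
\[
p=\ell/d,\qquad \lambda_d=L_d(\ell),\qquad q_d=\Pr[\Bin(d-1,p)<\ell],\qquad \beta_d=\Pr[\Bin(d,p)=\ell].
\]
Also put $\lambda=\ell\kappa_\ell$, which is at least $1/\ee$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:bin}
The following hold for $d>\ell$.
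\begin{itemize}
\item[(a)] $\lambda_d=\ell(1-p)\beta_d=\lambda\sqrt{1-p}\;\ee^{-\gamma_d}$, where $\frac1{12d^2}\le\gamma_d\le\frac1{12}\big(\frac1{d-\ell}-\frac1d\big)$.
\item[(b)] If $0\le \ell+\mu\le d$, then $L_d(\ell+\mu)\le\lambda_d\,\ee^{-q_d\mu/\lambda_d}$ and $L_d(\ell+\mu)\le-\mu+\lambda_d\,\ee^{(1-q_d)\mu/\lambda_d}$.
\item[(c)] The sequence $q_d$ is nonincreasing and $q_{2\ell}=1/2$. For $2\ell\le d\le d'$ we have $q_{d'}\ge(1-\frac\ell d+\frac\ell{d'})q_d$ and $d'q_{d'}\ge dq_d$.
\item[(d)] If $d<2\ell$, then $q_d\le\frac12+(p-\frac12)\beta_d\le p$.
\end{itemize}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:alg}}

Let $s=\sqrt{1-c}$. If $s\le\kappa_\ell$, we take $\alpha=1$, and then $L_d(\ell+\mu_d)\le\ell(1-c)\le\lambda s$ for all $d\ge\ell$. Assume from now on that $s>\kappa_\ell$, and define
\[
Q=\begin{cases}d_1q_{d_1}\ \text{ with } d_1=\lceil \ell/c\rceil&\text{if }c\le1/2,\\ \ell/(2c)&\text{if }c>1/2,\end{cases}
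\qquad\qquad \alpha_0=\frac{\lambda}{2sQ}.
\]
In the first case $Q\ge\ell$ by Lemma~\ref{lem:bin}(c). In both cases $Q\ge\ell/2$, so $\alpha_0<1$.

\begin{lemma}\label{lem:main}
Let $\alpha=\alpha_0$. If $d\ge\ell/c$, then $L_d(\ell+\mu_d)\le\lambda s\,\ee^{-\gamma_d}$. If $\ell\le d<\ell/c$, then $L_d(\ell+\mu_d)$ is at most $\lambda s$ when $c\le 1/2$, and at most $\lambda s+1/7$ when $c>1/2$.
\end{lemma}
\begin{proof}
Write $L=L_d(\ell+\mu_d)$. If $d=\ell$, then $L=\ell\alpha s^2=\lambda s\,\ell/(2Q)\le\lambda s$. For $d>\ell$, set $t=\sqrt{(1-p)/(1-c)}$, so that
\[
\lambda_d=\lambda s\,t\,\ee^{-\gamma_d},\qquad \mu_d=\lambda s\,\frac{d(t^2-1)}{2Q}.
\]
We use the inequality $|\ln t|\le|t^2-1|/(2t)$, valid for all $t>0$.

\emph{Case 1: $d\ge\ell/c$.} Here $t\ge1$. We claim that $dq_d\ge Q$. For $c\le1/2$ this is Lemma~\ref{lem:bin}(c). For $c>1/2$, the same lemma gives $dq_d\ge d/2\ge Q$ if $d\le2\ell$, and $dq_d\ge\ell\ge Q$ otherwise. The first bound in (b) now yields
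\[
L\le\lambda_d\,\ee^{-(t^2-1)/(2t)}\le\lambda_d/t=\lambda s\,\ee^{-\gamma_d}.
\]

\emph{Case 2: $2\ell\le d<\ell/c$.} Here $c<p\le1/2$ and $1/2\le t^2<1$. Using (c) and $\ell/d_1\le c$,
\[
\frac{dq_d}{Q}\le\frac{c}{p(1-p+c)}=1-\frac{(p-c)(1-p)}{p(1-p+c)}\le1-(p-c)\le\frac{1+t^2}2 .
\]
The last step holds because $p-c=(1-c)(1-t^2)$. Let $y=t\ee^{-\gamma_d}$. It lies in $[1/\ee,t]$ since $\gamma_d\le1/12$, and $y\ln(1/y)$ decreases on that interval. Moreover $(1+t)(1+t^2)\le4t$ on $[1/\sqrt2,1]$, by convexity of the left side and a check at the endpoints. Therefore
\[
\frac{q_d|\mu_d|}{\lambda s}\le\frac{1-t^4}4\le t(1-t)\le t\ln\frac1t\le y\ln\frac1y .
\]
The first bound in (b) gives $L\le\lambda s\,y\,\ee^{\ln(1/y)}=\lambda s$.

\emph{Case 3: $d<2\ell$ and $d<\ell/c$.} Here $t<1$. Put
\[
w=\frac{|\mu_d|}{\lambda s}=\frac{d(1-t^2)}{2Q},\qquad \Psi(w,q)=w+t\,\ee^{-(1-q)w/t}.
\]
The function $\Psi$ is nondecreasing in $w\ge0$ and in $q\in[0,1]$. The second bound in (b) gives $L\le\lambda s\,\Psi(w,q_d)$. We claim that
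\begin{equation}\label{eq:psi}
\Psi\Big(\frac{1-t^2}{2q},\,q\Big)\le1\qquad\text{for } \tfrac12\le q\le1 .
\end{equation}
With $v=(1-t^2)/2$ and $\nu=(1-q)/q\in[0,1]$, the left side is $(1+\nu)v+t\ee^{-\nu v/t}$. This is nondecreasing in $\nu$, and at $\nu=1$ it is at most $(1-t^2)+t\cdot t=1$. This proves \eqref{eq:psi}.

If $c\le1/2$, then $Q\ge\ell$ gives $w\le(1-t^2)/(2p)$, and (d) gives $q_d\le p$. So $L\le\lambda s$ by \eqref{eq:psi} with $q=p$.

If $c>1/2$, then $w\le1-t^2$, so $\Psi(w,1/2)\le1$ by \eqref{eq:psi}. Put $\xi=|\mu_d|/\lambda_d$. Comparing the second bound in (b) with the same expression at $q=1/2$, and using $q_d\ge1/2$, we get
\[
L-\lambda s\le\lambda_d\big(\ee^{-(1-q_d)\xi}-\ee^{-\xi/2}\big)\le\lambda_d\big(q_d-\tfrac12\big)\,\xi\,\ee^{-(1-q_d)\xi}\le\frac{\lambda_d(q_d-\frac12)}{\ee(1-q_d)} .
\]
By (a), $\lambda_d\beta_d\le\ell\kappa_\ell^2\le1/(2\pi)$. As $\ell(1-p)\ge1/2$, it follows that $\beta_d^2\le1/\pi$. By (d), $q_d-\frac12\le\beta_d/2$. The last expression is thus at most $\big(2\pi\ee(1-\pi^{-1/2})\big)^{-1}<1/7$.
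\end{proof}

The algorithm uses a nonnegative rational $\alpha\in[\alpha_0-\frac1{40m^4},\alpha_0]$. For $d<\ell/c$, decreasing $\alpha$ only decreases $L_d(\ell+\mu_d)$. For $\ell/c\le d\le m$ it increases this quantity by at most $1/(40m^3)$. That is less than the slack
\[
\lambda s(1-\ee^{-\gamma_d})\ge\frac{1}{\ee\sqrt m}\cdot\frac1{13m^2}.
\]
Lemma~\ref{lem:reduce} now gives the two bounds involving $\sqrt{1-c}$. If $c>1/2$, we also run the algorithm after adding empty sets until $m=2k$, and replace any chosen empty set by an unused original one. This gives $1-\kappa_\ell/\sqrt2$. \qed

\section{Hardness of Approximation at a Given Density}

A unique game is a bipartite graph $(U,V,E)$ with a permutation $\pi_{uv}$ of $[R]$ on each edge. A labeling $\sigma$ satisfies $uv$ if $\pi_{uv}(\sigma(v))=\sigma(u)$. The Unique Games Conjecture~\cite{Kho} asserts that for each $\zeta>0$ there is an $R$ for which it is NP-hard to distinguish games of value at least $1-\zeta$ from games of value at most $\zeta$. We may assume that the graph is biregular and that $R$ is as large a constant as we wish (see the appendices of~\cite{BFGG}).

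We first treat $c=\ell/D$ with $D>\ell$ an integer, and put $h=D+1$.

\subsection{The Pairwise Independent Gadget}

Draw a string in $\{0,1\}^h$ as follows. With probability $\ell/(D(h-\ell))$ it is all ones. Otherwise it is a uniform string with exactly $\ell$ ones. Its weight $X$ has mean $\ell+c=hc$ and satisfies $(X-\ell)(h-X)=0$. Hence
\[
\E[X(X-1)]=(h+\ell-1)hc-\ell h=h(h-1)c^2 .
\]
By symmetry, the bits have mean $c$ and are pairwise independent.

Independently replace each one by a uniform symbol of $\{1,\dots,\ell\}$ and each zero by a uniform symbol of $\{\ell+1,\dots,D\}$. Finally, with a small rational probability $\eta$, replace the whole string by a uniform one. The resulting distribution $\nu$ on $[D]^h$ has full support and pairwise independent uniform coordinates.

For $f:[D]^R\to[0,1]$, let $\Inf^{\le t}_a(f)$ be the influence of coordinate $a$ on the part of $f$ of Efron--Stein degree at most $t$. It is a convex function of $f$, it is at most $1$, and $\sum_a\Inf_a^{\le t}(f)\le t$. We use the following theorem of Mossel~\cite{Mos}, in the form given in~\cite[Section 2.3]{AM}.

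\begin{lemma}\label{lem:mossel}
There are $\tau,t>0$, depending only on $\nu$ and $\eta$, with the following property. Let $z^1,\dots,z^h$ be the rows of an $h\times R$ matrix whose columns are independent samples from $\nu$. If $f_1,\dots,f_h:[D]^R\to[0,1]$ satisfy $\Inf_a^{\le t}(f_j)<\tau$ for all $a$ and $j$, then
\[
\Big|\E\prod_jf_j(z^j)-\prod_j\E f_j\Big|\le\eta .
\]
\end{lemma}

\subsection{The Reduction}

Choose $\zeta<\min\{\eta/h,\ \eta\tau^2/(4t)\}$ and $R$ with $h^2D^{-R}\le\eta$.

\medskip\noindent\textbf{Set System:} The sets are indexed by $V\times[D]^R$, and $k=cm$.

\medskip\noindent\textbf{Ground Set:} Pick a uniform $u\in U$, independent uniform edges $uv_1,\dots,uv_h$, and $z^1,\dots,z^h$ as in Lemma~\ref{lem:mossel}. The outcome is an element lying in the sets indexed by $(v_j,z^j\circ\pi_{uv_j})$ for $j\in[h]$. We include copies of each outcome in proportion to its probability. Since $D$, $R$ and $\eta$ are constants, polynomially many elements suffice.

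\subsection{Proof of Theorem~\ref{thm:hard}}

\subsubsection{Completeness}
Let $\sigma$ satisfy a $1-\zeta$ fraction of the edges. The set $S=\{(v,z):z_{\sigma(v)}\le\ell\}$ has size $cm$. A random element is covered at least $\ell$ times unless one of three events occurs:
\begin{itemize}
\item some edge $uv_j$ is violated, which has probability at most $h\zeta$;
\item column $\sigma(u)$ was replaced by a uniform string, which has probability $\eta$;
\item two of its $h$ sets coincide, which has probability at most $h^2D^{-R}$ by pairwise independence.
\end{itemize}
Thus $C^{(\ell)}(S)\ge(1-3\eta)\ell n$.

\subsubsection{Soundness}
Suppose the game has value at most $\zeta$, and let $|S|=k$. Let $f_v(z)$ indicate whether $(v,z)\in S$, and let $g_u(z)$ be the average of $f_v(z\circ\pi_{uv})$ over the edges $uv$. Biregularity gives $\E_u\E g_u=c$. Counting coinciding sets with multiplicity can only increase the coverage, so
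\begin{equation}\label{eq:sound}
\frac{C^{(\ell)}(S)}n\le\E_u\sum_{J\subseteq[h]}\varphi(|J|)\;\E\Big[\prod_{j\in J}g_u(z^j)\prod_{j\notin J}\big(1-g_u(z^j)\big)\Big].
\end{equation}

Call $u$ \emph{bad} if $\Inf_a^{\le t}(g_u)\ge\tau$ for some $a$, and label a bad $u$ with such an $a$. By convexity, at least a $\tau/2$ fraction of its edges $uv$ have $\Inf^{\le t}_{\pi_{uv}^{-1}(a)}(f_v)\ge\tau/2$. Each $f_v$ has at most $2t/\tau$ coordinates of low-degree influence at least $\tau/2$; label $v$ with a random one, if there is any. In expectation this satisfies at least a $\tau^2/(4t)$ fraction of the edges at each bad vertex. By the choice of $\zeta$, less than an $\eta$ fraction of $U$ is bad.

For the other vertices $u$, Lemma~\ref{lem:mossel} bounds the sum in \eqref{eq:sound} by $\ell\,b(h,\E g_u)+2^h\ell\eta$. Since $b(h,\cdot)$ is concave, we obtain
\[
C^{(\ell)}(S)\le\big(b(h,c)+(2^h+1)\eta\big)\ell n .
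\]
Taking $\eta$ small proves hardness within $b(D+1,\ell/D)+\varepsilon$.

\subsubsection{Arbitrary densities}
For general $c$, let $D=\lfloor\ell/c\rfloor$. If $D=\ell$, then $c>\ell/(\ell+1)$ and the second ratio in the theorem exceeds $1$, so there is nothing to prove. Otherwise run the reduction at density $c'=\ell/D\ge c$ and add empty sets until the density is $c$. Using several disjoint copies of the game ensures that $k/c$ is an integer.

It remains to estimate $b(D+1,c')$. An integer mean of a binomial variable is also a median~\cite{JS}, so
\[
b(D+1,c')=b(D,c')+\frac{c'}\ell\Pr[\Bin(D,c')<\ell]\le b(D,c')+\frac{c'}{2\ell}.
\]
Lemma~\ref{lem:bin}(a) and $\ell(1-c')\ge1/2$ give $b(D,c')\le1-\sqrt{1-c'}\,\kappa_\ell+c'/(20\ell)$. Since $c'-c\le c'^2/\ell$, we also have
\[
\kappa_\ell\big(\sqrt{1-c}-\sqrt{1-c'}\big)\le\kappa_\ell\sqrt{c'-c}\le 0.4\,c'/\ell .
\]
Finally $c'\le3c/2$, so the three error terms sum to less than $2c/\ell$. \qed

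\section{The Optimal First-Order Term for Maximum Coverage}

In this section $\ell=1$. Fix $\varepsilon\in(0,1/2)$ and set
\[
\eta=\varepsilon/12,\qquad\theta^2=2(1-\varepsilon)/\eta,\qquad\alpha=3c/2 .
\]
Asymptotic notation refers to $c\to0$, is uniform over instances, and may depend on $\varepsilon$. As usual, we neglect the arbitrarily small numerical errors from solving the relaxation and sampling Gaussians. We discard elements that lie in no set. A random solution then shows that $\OPT\ge cn$.

\paragraph{Step 1. Solve a semidefinite relaxation:}
Call $e$ \emph{frequent} if $|\Gamma_e|>c^{-2}$, and let $t=\lceil c^{-16}\rceil$. Solve the sum-of-squares relaxation of degree $O(c^{-2}+t)$ for covering as many non-frequent elements as possible with exactly $k$ sets. Then condition on at most $t$ random variables, as in~\cite{BRS,RT}. Conditioning preserves the objective in expectation and yields the following random data:
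\begin{itemize}
\item a vector $x\in[0,1]^m$ with $\sum_ix_i=k$;
\item a positive semidefinite matrix $\Sigma$ with $\Sigma_{ii}=x_i(1-x_i)$ and $\E\sum_{i,j}\Sigma_{ij}^2\le m^2/t$;
\item for each non-frequent $e$, a distribution on $\{0,1\}^{\Gamma_e}$ whose means and covariances agree with $x$ and $\Sigma$.
\end{itemize}
Let $v_e$ be the probability of a nonzero vector under that distribution, and let $v_e=1$ for frequent $e$. Then $\E\sum_ev_e\ge\OPT$.

\paragraph{Step 2. Perturb and round:}
Call $i$ \emph{small} if $0<x_i\le c^{1/3}$. Draw standard Gaussians $g_i$ for the small indices. With probability $1-\eta$ they are independent. With probability $\eta$ they have correlations $\varrho_{ij}=\Sigma_{ij}/\sqrt{\Sigma_{ii}\Sigma_{jj}}$. Put
\[
y_i=w_i\,\ee^{\theta g_i-\theta^2/2},\qquad\text{with $w_i$ chosen so that }\ \E\,\ee^{-y_i}=1-(1-\alpha)x_i .
\]
Since $w_i-\frac12w_i^2\ee^{\theta^2}\le1-\E\,\ee^{-y_i}\le w_i$ and the middle term increases with $w_i$, we have $w_i=(1+o(1))x_i$. For the other indices, define $y_i$ by $\ee^{-y_i}=1-(1-\alpha)x_i$.

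Set $p_i=1-(1-\alpha c)\ee^{-y_i}$. Scale $p$ down, or raise its entries, so that it sums to $k$, and apply pipage rounding.

\begin{lemma}\label{lem:sdp}
For small enough $c$, for every outcome of Step 1 and every element $e$,
\[
1-\E\prod_{i\in\Gamma_e}(1-p_i)\ \ge\ \Big(1-\frac1\ee+\Big(\frac32-3\varepsilon\Big)\frac c\ee\Big)v_e .
\]
\end{lemma}
\begin{proof}
Let $M$ denote the expectation, and let $d=|\Gamma_e|$ and $v=v_e$. If $e$ is frequent, then $M\le(1-\alpha c)^d\le\ee^{-3/2}$ and we are done.

Otherwise let $o$ be a sample from the distribution of $e$, let $X=\sum_io_i$, and let $P_{ij}=\E[o_io_j]$. Define
\[
u=x(\Gamma_e),\qquad \delta=u-v,\qquad B=\sum_{i\in\Gamma_e}x_i^2,\qquad \delta_i=\E[(1-1/X)o_i],
\]
where $1-1/X$ is read as $0$ if $X=0$. Note that $\sum_i\delta_i=\E(X-1)^+=\delta$. For every $a\ge0$, the Cauchy--Schwarz and Minkowski inequalities give
\begin{equation}\label{eq:pairs}
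\sum_{i\ne j}a_ia_jP_{ij}\le\E\Big[\Big(1-\frac1X\Big)\Big(\sum_ia_io_i\Big)^2\Big]\le\Big(\sum_ia_i\sqrt{\delta_i}\Big)^2 .
\end{equation}

\emph{Comparison with independent rounding.}
With independent Gaussians, the expected product is
\[
M_0=(1-\alpha c)^d\prod_{i\in\Gamma_e}\big(1-(1-\alpha)x_i\big)\le\ee^{-u-J},\qquad J=\alpha cd+\tfrac12(1-\alpha)^2B-\alpha u .
\]
In the rest of the proof, sums run over the small indices of $\Gamma_e$. Let $Y=\sum_i y_i$, so that the product equals $A\ee^{-Y}$ for a deterministic $A\le1$. Let $\E_r$ denote expectation when the off-diagonal correlations are $r\varrho_{ij}$. Gaussian interpolation, as in Kahane's comparison inequality~\cite{Kah}, gives
\[
M-M_0=\frac{\eta\theta^2}2\,A\int_0^1\E_r\Big[\ee^{-Y}\sum_{i\ne j}\varrho_{ij}y_iy_j\Big]dr,\qquad\text{where }\ \frac{\eta\theta^2}2=1-\varepsilon .
\]
Apply \eqref{eq:pairs} with $a_i=y_i/\sqrt{\Sigma_{ii}}$, and then Cauchy--Schwarz:
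\begin{align*}
\sum_{i\ne j}\varrho_{ij}y_iy_j&=\sum_{i\ne j}a_ia_jP_{ij}-\Big(\sum_ia_ix_i\Big)^2+\sum_ia_i^2x_i^2\\
&\le Y\sum_i\frac{y_i\delta_i}{\Sigma_{ii}}-\Big(\sum_i\sqrt{x_i}\,y_i\Big)^2+\sum_ia_i^2x_i^2 .
\end{align*}
We have $Y\ee^{-Y}\le1/\ee$, $\E y_i=(1+o(1))\Sigma_{ii}$, and $\E\sum_ia_i^2x_i^2=O(\sum_ix_i^3)=o(B)$. Therefore
\begin{equation}\label{eq:M}
M\le M_0+\Big(1-\frac\varepsilon2\Big)\frac\delta\ee+o(B)-(1-\varepsilon)AG,\qquad G=\min_{0\le r\le1}\E_r\Big[\ee^{-Y}\Big(\sum_i\sqrt{x_i}\,y_i\Big)^2\Big].
\end{equation}
Trivially, $M\le M_0+\eta$ as well. Since $1-\ee^{-v}$ has second derivative at most $-1/\ee$ on $[0,1]$,
\begin{equation}\label{eq:conc}
1-\ee^{-u}\ge\Big(1-\frac1\ee\Big)v+\frac{v(1-v)}{2\ee}+\frac{1-\ee^{-\delta}}\ee .
\end{equation}
Put $\Delta=1-M-(1-1/\ee)v$. We must show that $\Delta\ge(\frac32-3\varepsilon)cv/\ee$.

\emph{Elements with slack.}
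Suppose $\delta\ge\varepsilon/2$. Then $1-M\ge1-\ee^{-(1-\alpha)u}-\eta\ge1-\ee^{-u}-\alpha-\eta$. By \eqref{eq:conc}, $\Delta\ge0.16\varepsilon-\alpha-\eta=\Omega(1)$, which suffices.

Now suppose $\delta<\varepsilon/2$, so that $1-\ee^{-\delta}\ge(1-\varepsilon/4)\delta$. Combining \eqref{eq:M} and \eqref{eq:conc} gives
\begin{equation}\label{eq:Delta}
\Delta\ge\frac{v(1-v)}{2\ee}+\frac{\varepsilon\delta}{4\ee}+\ee^{-u}(1-\ee^{-J})-o(B)+(1-\varepsilon)AG .
\end{equation}
The quantities $u$, $B$ and $\alpha cd$ are bounded, so $\ee^{-u}(1-\ee^{-J})\ge\Omega(c^2d+B)-O(cu)$. As $u=v+\delta$ and $v\le1$, we obtain
\[
\Delta\ge v\big(\Omega(1-v+\delta+B+c^2d)-O(c)\big).
\]
The lemma follows unless $1-v+\delta+B+c^2d=O(c)$, which we now assume.

\emph{Nearly tight elements.}
We have $u=1+O(c)$. Every positive $x_i$ with $i\in\Gamma_e$ is $O(\sqrt c)$ and hence small, so $A=1-O(c)$. Also $u^2/d\le B=O(c)$, and
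\[
\ee^{-u}(1-\ee^{-J})\ge\frac1\ee\Big(\frac32c(cd-1)+\frac1{2d}\Big)-O(c^2).
\]
It remains to bound $G$. We have $\E_rY=1+o(1)$. By \eqref{eq:pairs} with $a_i=\sqrt{x_i}$,
\[
\Var_r Y\le\ee^{\theta^2}\sum_iw_i^2+\sum_{i\ne j}w_iw_j\big(\ee^{r\theta^2\varrho_{ij}}-1\big)\le O\Big(B+\sum_{i\ne j}\sqrt{x_ix_j}\,P_{ij}\Big)\le O(B+u\delta)=O(c).
\]
Let $H=\sum_iy_i/x_i$, so that $\E_rH\le(1+o(1))d$. H\"older's inequality gives $(\sum_i\sqrt{x_i}\,y_i)^2\ge Y^3/H$. By Cauchy--Schwarz and the concentration of $Y$,
\[
G\ge\min_r\frac{\big(\E_r[\ee^{-Y/2}Y^{3/2}]\big)^2}{\E_rH}\ge\frac{1-o(1)}{\ee d}.
\]
Substituting into \eqref{eq:Delta} and applying the AM--GM inequality,
\[
\ee\Delta\ge\frac32c^2d+\frac{3/2-\varepsilon}{d}-\frac32c-o(c)\ge\Big(\frac32-2\varepsilon\Big)c-o(c).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sdp}]
Lemma~\ref{lem:sdp} gives $\E F(p)\ge(1-\frac1\ee+(\frac32-3\varepsilon)\frac c\ee)\OPT$. We bound the cost of rescaling $p$.

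Given the outcome of Step 1, $\E p_i\le(1-\alpha)x_i+\alpha c$, so $\E\sum_ip_i\le k$. Expanding in Hermite polynomials shows that, for small $i$ and $j$,
\[
|\mathrm{Cov}(p_i,p_j)|\le|\varrho_{ij}|\sqrt{\Var\,p_i\,\Var\,p_j}=O(|\varrho_{ij}|x_ix_j)=O(|\Sigma_{ij}|).
\]
The other $p_i$ are constants. Averaging over Step 1 gives $\E(\sum_ip_i-k)^+=O(mt^{-1/4})=O(c^4m)$. The function $F$ is monotone, concave along rays from the origin, and at most $n$. So rescaling loses at most $n(\sum_ip_i-k)^+/k$, whose expectation is $O(c^3n)=O(c^2)\OPT$.

Renaming $\varepsilon$ proves the algorithmic claim. The matching bound follows from Theorem~\ref{thm:hard}, because $1-(1-1/D)^{D+1}=1-\frac1\ee+\frac{3c}{2\ee}+O(c^2)$ for $D=\lfloor1/c\rfloor$.
\end{proof}

\section{A Combinatorial Algorithm}

Let $p=\ell/k$ and write $\Delta g(j)=g(j+1)-g(j)$. Consider $k$ slots, of which $j$ are marked. A \emph{refresh} picks a uniform slot and leaves it marked with probability $p$, whatever its previous state. Let $g_r(j)$ be the expected value of $\varphi$ at the number of marked slots after $r$ refreshes. These numbers are computed from
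\[
g_0=\varphi,\qquad g_{r+1}(j)=\E\,g_r(j-A+B),
\]
where $A$ and $B$ are independent Bernoulli variables with means $j/k$ and $p$.

Once the refreshes are fixed, the final value is a monotone submodular function of the initially marked set. Hence $g_r$ is nondecreasing and concave. Define the potential $\Phi_r(S)=\sum_eg_r(|S\cap\Gamma_e|)$.

\paragraph{The algorithm:} Let $S_N$ be any size-$k$ set. For $r=N-1,\dots,0$, let $S_r$ maximize $\Phi_r$ among $S_{r+1}$ and the sets obtained from it by one swap. Return $S_0$.

\begin{lemma}\label{lem:swap}
We have $\Phi_r(S_r)\ge\Phi_{r+1}(S_{r+1})-\frac1\ell\big(g_{r+1}(0)-g_r(0)\big)(\ell n-\LP)$.
\end{lemma}
\begin{proof}
Let $S=S_{r+1}$, and let $O$ be any size-$k$ set. Pick $i\in S$ uniformly. If $i\in O$, let $i'=i$. Otherwise pick $i'$ uniformly from $O\setminus S$. We compare $S_r$ with $S-i+i'$.

Fix $e$, and let $j=|S\cap\Gamma_e|$ and $o=|O\cap\Gamma_e|$. The indicators $A$ of $i\in\Gamma_e$ and $B'$ of $i'\in\Gamma_e$ have means $j/k$ and $o/k$. We claim that they are nonnegatively correlated. This is clear if $S=O$. Otherwise put $a=|S\cap O\cap\Gamma_e|$, $j'=j-a$, $o'=o-a$ and $k'=|S\setminus O|$. Since $k\ge a+k'$,
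\[
k^2\,\E[AB']=k\Big(a+\frac{j'o'}{k'}\Big)\ge(a+k')\Big(a+\frac{j'o'}{k'}\Big)=jo+\frac{a(k'-j')(k'-o')}{k'}\ge jo .
\]
By concavity of $g_r$, increasing $\E[AB']$ with the marginals fixed cannot decrease $\E\,g_r(j-A+B')$. This expectation is therefore at least its value under independence, which is
\[
g_{r+1}(j)+\frac{o-\ell}k\,\E\,\Delta g_r(j-A).
\]
The last expression is affine in $o$. Write an optimal solution $x$ of \eqref{eq:lp} as a convex combination of size-$k$ sets $O$, and average. Using $0\le\Delta g_r\le\Delta g_r(0)$, we obtain
\[
\Phi_r(S_r)\ge\Phi_{r+1}(S)-\frac{\Delta g_r(0)}k\sum_e\big(\ell-x(\Gamma_e)\big)^+ .
\]
The sum equals $\ell n-\LP$, and $g_{r+1}(0)-g_r(0)=p\,\Delta g_r(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:swap}]
We have $\Phi_0=C^{(\ell)}$, $g_0(0)=0$ and $\Phi_N\ge n\,g_N(0)$. Summing Lemma~\ref{lem:swap} over $r$ gives
\[
C^{(\ell)}(S_0)\ge \frac{g_N(0)}{\ell}\,\LP .
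\]
Let $K$ be the number of distinct slots hit by $N$ refreshes, so that $g_N(0)/\ell=\E\,b(K,p)$. The function $b(\cdot,p)$ is concave and vanishes at $0$. Hence
\[
\E\,b(K,p)\ge\frac{\E K}k\,b(k,p)\ge(1-\ee^{-N/k})\,b(k,p).
\]
By Lemma~\ref{lem:bin}(a), $b(k,p)\ge1-\sqrt{1-p}\,\kappa_\ell\ge1-\kappa_\ell+1/(2\ee k)$. Since $2\ee<6$, this proves the claim for $N=\lceil k\ln(6k)\rceil$.

For the last claim, $C^{(\ell)}(S_0)$ and $b(k,p)\OPT$ are both multiples of $1/(\ell k^k)$. The first falls short of the second by at most $\ee^{-N/k}\ell n<1/(\ell k^k)$, and hence not at all.
\end{proof}

If a set may be chosen repeatedly, swaps are unnecessary.

\begin{proposition}\label{prop:greedy}
Suppose repetitions are allowed and counted with multiplicity. For $r=k-1,\dots,0$, choose a set $T_i$ maximizing $\sum_{e\in T_i}\Pr[j_e+\Bin(r,\ell/k)<\ell]$, where $j_e$ counts the earlier choices containing $e$. This achieves the ratio $b(k,\ell/k)$.
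\end{proposition}
\begin{proof}
Redefine $g_r(j)=\E\,\varphi(j+\Bin(r,p))$. It is nondecreasing and concave, and $g_{r+1}=g_r+p\,\Delta g_r$. The rule chooses the set that maximizes $\sum_eg_r(j_e)$ after the step.

Let $x$ list the multiplicities of an optimal solution, and compare with choosing $i$ with probability $x_i/k$. Under that choice the expected potential of $e$ is
\[
g_{r+1}(j_e)+\frac{x(\Gamma_e)-\ell}k\,\Delta g_r(j_e).
\]
The inequality of Lemma~\ref{lem:swap} follows with the optimum in place of $\LP$. Summing over $r$ gives the ratio $g_k(0)/\ell=b(k,p)$.
\end{proof}

\section{Concluding remarks}

Our results locate the optimal ratio at every density within an additive $2c/\ell$, and they give its exact first-order term for $\ell=1$. They do not give the exact ratio at any fixed positive density. For $\ell\ge2$ we do not know how much of the remaining gap semidefinite programming can close. Inequality \eqref{eq:pairs} relies on the fact that a single set saturates an element, so a different rounding seems necessary.

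Theorems~\ref{thm:alg} and~\ref{thm:swap} reduce the loss by the factors $\sqrt{1-k/m}$ and $\sqrt{1-\ell/k}$. The hypergeometric example in the introduction suggests asking for a single algorithm that gains their product.

\appendix
\section{Proof of Lemma~\ref{lem:bin}}\label{app}

Let $X\sim\Bin(d,p)$ and $f(y)=\Pr[\Bin(d-1,y)=\ell-1]$. Then $f(p)=\beta_d$. Conditioning on the last trial gives
\begin{equation}\label{eq:q}
q_d=\Pr[X<\ell]+p\beta_d .
\end{equation}

\emph{(a)} We have $\E[X\mathbf 1_{X\le\ell}]=\ell q_d$. So \eqref{eq:q} gives $\lambda_d=\ell\Pr[X\le\ell]-\ell q_d=\ell(1-p)\beta_d$. Next, $\beta_d=\kappa_\ell\kappa_{d-\ell}/\kappa_d$. Write $\kappa_j=\ee^{-r_j}/\sqrt{2\pi j}$. Robbins~\cite{Rob} shows that $r_j$ decreases to $0$, with
\[
\frac1{3(2j+1)^2}<r_j-r_{j+1}<\frac1{12j}-\frac1{12(j+1)} .
\]
The claim follows with $\gamma_d=r_{d-\ell}-r_d$.

\emph{(b)} Let $Z$ be $d$ times the $\ell$-th smallest of $d-1$ independent uniform variables on $[0,1]$. It has mean $\ell$ and a log-concave density, proportional to $z^{\ell-1}(d-z)^{d-\ell-1}$ on $[0,d]$. We have $L_d(d)=0$ and
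\[
-L_d'(u)=\Pr[\Bin(d-1,u/d)<\ell]=\Pr[Z>u].
\]
Hence $L_d(u)=\E(Z-u)^+$ and $L_d(u)+u-\ell=\E(u-Z)^+$. Both are convolutions of log-concave functions, so they are log-concave in $u$~\cite{Pre}. At $u=\ell$ both equal $\lambda_d$, and their derivatives are $-q_d$ and $1-q_d$. Bounding each logarithm by its tangent at $\ell$ proves (b).

\emph{(c)} For $d=2\ell$ the density of $Z$ is symmetric about $\ell$, so $q_{2\ell}=1/2$. The derivative of $\Pr[\Bin(d,y)<\ell]$ in $y$ is $-d\,f(y)$. With $y_0=\ell/(d+1)$, equation \eqref{eq:q} therefore gives
\[
q_d-q_{d+1}=p\beta_d-d\int_{y_0}^{p}f(y)\,dy .
\]
The function $yf(y)$ increases on $[0,p]$. So the subtracted term is at most $dp\beta_d\ln(1+1/d)\le p\beta_d$, and $q_d\ge q_{d+1}$.

If $d\ge2\ell$, the mode $(\ell-1)/(d-1)$ of $f$ is at most $y_0$. The subtracted term is then at least $d(p-y_0)\beta_d=\frac d{d+1}p\beta_d$. Since $\beta_d=f(p)\le q_d$, we obtain
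\[
q_d-q_{d+1}\le\Big(\frac\ell d-\frac\ell{d+1}\Big)q_d .
\]
Summing these inequalities and using monotonicity gives $q_{d'}\ge(1-p+p')q_d$, where $p'=\ell/d'$. Finally, $p(1-p+p')-p'=(p-p')(1-p)\ge0$, so $d'q_{d'}\ge dq_d$.

\emph{(d)} Simmons' inequality~\cite{Sim,JS} states that a binomial variable with integer mean and success probability above $1/2$ is at least as likely to exceed its mean as to fall below it. Thus $\Pr[X<\ell]\le(1-\beta_d)/2$, and \eqref{eq:q} gives the claim. \qed

\end{document}
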